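\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\mer}{{\mathcal M}}
\newcommand{\lng}{{\mathcal L}}
\newcommand{\SLC}{{SL(2,{\mathbb C})}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sys}{\operatorname{sys}}

\begin{document}

\title[Finiteness for the SL$(2,\CC)$ Casson invariant]
{Finiteness theorems for the SL$(2,\CC)$ Casson \\ invariant of hyperbolic knots}
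\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how much of a hyperbolic knot is determined by its $\SLC$ Casson invariant and by the degree of its $\Ah$-polynomial. Using the cone-manifolds of Hodgson and Kerckhoff, we show that this degree bounds the cusp area from above and the systole from below. We then prove that cusp area and systole control the volume of knots of bounded bridge number, of knots of bounded tree-width, and of fibered knots of bounded genus. It follows that the $\SLC$ Casson knot invariant and the $\Ah$-polynomial are finite-to-one on the hyperbolic knots in each of these classes. The same is true for $(1,1)$-knots, arborescent knots and alternating knots, and there is a corresponding statement for the closed manifolds obtained by Dehn surgery.
\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to show that, within several large classes of knots, the $\SLC$ Casson invariant determines a hyperbolic knot up to finite ambiguity. The invariant $\la_\SLC$ of closed 3-manifolds was defined by Curtis \cite{C}, and its growth under Dehn surgery on $K$ gives the knot invariant $\la'_\SLC(K)$. Boden and Curtis \cite{BC12} computed these invariants for two-bridge knots by means of Ohtsuki's formula \cite{O}. They related $\la'_\SLC(K)$ to the degree $d=\deg_m\Ah_K(m,l)$ of the $A$-polynomial with multiplicities, and they proved that it is positive for every nontrivial small knot. In \cite{BC16} they extended it to knots that need not be small, and they found Whitehead doubles on which it vanishes.

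Our main result, Theorem \ref{main}, replaces positivity by finiteness. For any $n$, only finitely many hyperbolic knots of bridge number at most $n$ have $d$, or $\la'_\SLC$, below a given bound. In fact the volume of such a knot is bounded by a polynomial in $d$, and its systole is at least $1/(200d^2)$. Bridge number may be measured with respect to a sphere or a torus. It may also be replaced by the tree-width of a diagram or, for fibered knots, by the genus. For alternating knots no further bound is needed. Theorem \ref{closed} is the analogous statement for $\la_\SLC$ of the manifolds obtained by surgery.

No such statement holds for the more familiar knot invariants. Kanenobu \cite{K} found infinitely many knots with the same HOMFLY polynomial which are hyperbolic, three-bridge, and fibered of genus two. Infinitely many of his knots also share their Khovanov homology and knot Floer homology \cite{GW}. The $A$-polynomial of \cite{CCGLS} is known to detect the unknot \cite{BZ05,DG}, and a version of it detects whether a knot is a torus knot \cite{BS}. Combined with knot Floer homology, it detects each member of an infinite family of hyperbolic knots \cite{NiZ}. For two-bridge knots, the $\Ah$-polynomial is finite-to-one because its $l$-degree determines the determinant \cite{BC12}. That computation relies on a list of all essential surfaces, and no such list is available for three bridges.

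Our approach is geometric and has two steps. The first applies to every hyperbolic knot. Hodgson and Kerckhoff \cite{HK} showed that the cone angle along a short geodesic, or along the core of a long Dehn filling, can be increased far beyond $2\pi$. Each time the angle passes an odd multiple of $2\pi$ we obtain a new rigid character, and so $d$ bounds the cusp area and the systole. Cone angles of $4\pi$ were used for another purpose by Bromberg \cite{Br}. A related theorem of Jeon \cite{J} gives finiteness when both the volume and the degree of the trace field are bounded. For us it is essential that the estimates do not involve the volume.

The second step shows that, for the knots considered here, no point of the complement lies far from the thin part. This is a relative of the bounded diameter lemma of Thurston and Bonahon \cite{Th,Bo}. Sweepouts by straightened surfaces were used to bound the injectivity radius by Bachman, Cooper and White \cite{BCW}, and cusps of fibered manifolds were studied by Futer and Schleimer \cite{FS}. Bridge surfaces are compressible, so their straightened images can have arbitrarily large diameter. We use a winding number argument to show that their distant parts sweep out nothing.

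The paper is arranged as follows. Section \ref{prelim} fixes notation. Section \ref{cone} constructs the rigid characters and proves the estimates on cusp area and systole. Section \ref{blocks} introduces block decompositions and proves the volume bound. The last section combines these results and describes what remains open. In particular, we do not prove finiteness for all hyperbolic knots at once, nor for the $A$-polynomial without multiplicities.

\section{Preliminaries}\label{prelim}

For a compact manifold $N$, let $X(N)$ be the variety of $\SLC$ characters of $\pi_1N$, and let $X^*(N)$ be the subset of irreducible characters \cite{CS}. If $\Si=W_1\cup_F W_2$ is a Heegaard splitting of a closed orientable 3-manifold, then $X^*(\Si)$ is the intersection of the complex submanifolds $X^*(W_1)$ and $X^*(W_2)$ of $X^*(F)$. The invariant $\la_\SLC(\Si)$ is the sum of the local intersection numbers at the isolated points \cite{C}. These numbers are positive, so
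\begin{equation}\label{isolated}
\la_\SLC(\Si)\ \geq\ \#\{\text{isolated points of }X^*(\Si)\}.
\end{equation}

Let $K$ be a knot in $S^3$ with exterior $M$, meridian $\mer$ and longitude $\lng$. Dehn filling along a primitive class $\xi=p\mer+q\lng$ gives the manifold $M_{p/q}$. Write $I_\xi$ for the function $\chi\mapsto\chi(\xi)$ on $X(M)$. Let $X_i$ run over the one-dimensional components of $X(M)$ which contain an irreducible character and have one-dimensional image in $X(\partial M)$. The {\sl Culler--Shalen seminorm} $\|\xi\|_i$ is the degree of $I_\xi$ on $X_i$, and we set
$$\|\xi\|=\sum_i\|\xi\|_i .$$
If $K$ is hyperbolic, then one of the seminorms is a norm \cite[Section 1.4]{CGLS}, and so $\|\xi\|\geq1$.

The polynomial $\Ah_K(m,l)$ is the product of the Boyer--Zhang polynomials of the curves $X_i$. All we need to know about it is that
$$\deg_m\Ah_K(m,l)=\|\lng\|,$$
for which see \cite[Proposition 6.6]{BZ01} and \cite[Section 3.3]{BC12}. The knot invariant is
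$$\la'_\SLC(K)=\lim_{q\to\infty}\tfrac1q\,\la_\SLC(M_{1/q}).$$
For a small knot, the surgery formula of \cite{C,C1} evaluates this limit as $\frac12\sum_i m_i\|\lng\|_i$, where the $m_i$ are positive integers. For a knot with reduced character scheme, the limit is $\frac12\|\lng\|$ by \cite{BC16}. We speak of $\la'_\SLC(K)$ only in these two cases, and in both
\begin{equation}\label{lambdadeg}
\la'_\SLC(K)\ \geq\ \tfrac12\deg_m\Ah_K(m,l).
\end{equation}

\begin{lemma}\label{count}
Suppose that $\chi_1,\ldots,\chi_k$ are distinct isolated points of a single level set of $I_\xi$, and that each is the character of an irreducible representation which does not send $\pi_1(\partial M)$ into $\{\pm I\}$. Then $k\leq\|\xi\|$.
\end{lemma}

\begin{proof}
By \cite[Proposition 3.2.1]{CS}, the character $\chi_j$ lies on a component of $X(M)$ of positive dimension. Since $\chi_j$ is isolated in its level set, this component is a curve on which $I_\xi$ is not constant. It is therefore one of the $X_i$. A level set of a nonconstant $I_\xi$ contains at most $\|\xi\|_i$ points of $X_i$.
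\end{proof}

From now on $K$ is hyperbolic, and $M^\circ$ denotes $S^3\sm K$ with its complete metric. We write $\vol(K)$ for its volume, $\sys(K)$ for the length of its shortest closed geodesic, and $a(K)$ for the area of the boundary of its maximal cusp. Every nontrivial translation of that boundary has Euclidean length at least $1$. We also use the fact that $0.104$ is a Margulis constant \cite{Me}.

The {\sl normalized length} $\Lh(\xi)$ of a peripheral class of a cusped manifold is its length on a cusp torus rescaled to have area one. Comparing areas gives
\begin{equation}\label{area}
\Lh(\mer)\,\Lh(p\mer+q\lng)\ \geq\ |q|.
\end{equation}
The meridian of $K$ has length at most $6$ on the maximal cusp \cite{A,La}. Hence
\begin{equation}\label{cusparea}
a(K)\ \leq\ 36\,\Lh(p\mer+q\lng)^2\qquad\text{whenever } q\neq0.
\end{equation}

\section{Cone-manifolds and rigid characters}\label{cone}

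In this section we show that a long slope or a short geodesic forces $\|\xi\|$ to be large. The constants do not depend on the knot.

\subsection{Large cone angles}
The following statement collects Theorems 1.2 and 1.4 of \cite{HK}, together with the control on tube radii established in Section 5 of that paper. Note that it places no upper bound on the cone angles.

\begin{theorem}[Hodgson--Kerckhoff]\label{HKthm}
Let $N$ be a compact orientable 3-manifold whose interior is hyperbolic of finite volume, and choose a slope $\xi_j$ on each of its $k$ boundary tori. Set
$$\Omega=\Big\{\mathbf t\in(0,\infty)^k\ \Big|\ \sum_j t_j^2/\Lh(\xi_j)^2<(7.5832)^{-2}\Big\}.$$
\begin{itemize}
\item[(i)] For $\mathbf t\in\Omega$, the complete structure deforms, along the segment from $0$ to $\mathbf t$, to a hyperbolic cone structure $N_{\mathbf t}$ on $N(\xi_1,\ldots,\xi_k)$ with angle $2\pi t_j$ along the $j$-th core. The cores have disjoint embedded tubes of radius at least $\operatorname{arctanh}(1/\sqrt3)$.
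\item[(ii)] The hyperbolic structures on the complement of these tubes which are close to $N_{\mathbf t}$ are parametrized by their Dehn surgery coefficients. In particular, if every $\xi_j$ has complex length $2\pi i\,t_j$ in such a structure, then its holonomy is conjugate to that of $N_{\mathbf t}$.
\end{itemize}
\end{theorem}

The structures $N_{\mathbf t}$ depend smoothly on $\mathbf t\in\Omega$. Indeed, the local parametrizations along the segment from $0$ to $\mathbf t$, together with Thurston's parametrization near $0$, fit together over a neighborhood of the segment. By local uniqueness, the resulting family contains the deformations along all nearby segments. We may therefore apply the Schl\"afli formula \cite[Theorem 3.20]{CHK}, which reads
\begin{equation}\label{schlafli}
\frac{\partial}{\partial t_j}\vol(N_{\mathbf t})=-\pi\cdot(\text{length of the $j$-th core})<0 .
\end{equation}

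To apply Theorem \ref{HKthm} to a short geodesic, we use part of \cite[Corollary 6.13]{FPS}.

\begin{theorem}[Futer--Purcell--Schleimer]\label{FPSthm}
Let $\gamma$ be a simple closed geodesic of length $\ell\leq0.0996$ in a hyperbolic 3-manifold of finite volume. In the complete structure on the complement of $\gamma$, its meridian $\nu$ satisfies
$\Lh(\nu)^2>2\pi/\ell-16.17$.
\end{theorem}

\subsection{Counting characters}
Fix a primitive class $\xi=p\mer+q\lng$. We consider families $Y_t$, $1\leq t\leq T$, of cone structures on $M_{p/q}$ given by Theorem \ref{HKthm}. They are of two types.
\begin{itemize}
\item[(I)] We have $N=M$, and the angle along the core of the filling is $2\pi t$. In this case set $\nu=\xi$.
\item[(II)] The manifold $N$ is the exterior of a simple closed geodesic $\gamma\subset M^\circ$ with meridian $\nu$. The angle along $\gamma$ is $2\pi t$, and the angle along the core of the $\xi$--filling is $2\pi/j$ for a fixed integer $j\geq1$.
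\end{itemize}
In either case $Y_1$ is a closed hyperbolic orbifold.

\begin{lemma}\label{family}
Given such a family, the number of odd integers in $[1,T]$ is at most $\|\xi\|$. If $Y_1$ is a manifold, this number is also at most $\la_\SLC(M_{p/q})$.
\end{lemma}

\begin{proof}
Since $H^2(M;\ZZ/2)=0$, the holonomy of $Y_1$ lifts to a representation $\varrho_1\colon\pi_1M\to\SLC$. If $Y_1$ is a manifold, we choose $\varrho_1$ to factor through $\pi_1M_{p/q}$, as we may by \cite[Proposition 3.1.1]{CS}. Pull $\varrho_1$ back to $\pi_1N$ and extend it to a continuous family $\varrho_t$ of lifts of the holonomies of $Y_t$. The matrix $\varrho_t(\nu)$ commutes with a loxodromic element and has eigenvalues $-e^{\pm\pi it}$. Hence $\varrho_t(\nu)=I$ when $t$ is an odd integer.

For the rest of the proof, $t$ is odd. Then $\varrho_t$ defines a character $\chi_t\in X(M)$, and $I_\xi(\chi_t)$ does not depend on $t$. If $Y_1$ is a manifold, then $\chi_t\in X(M_{p/q})$.

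We first show that the $\chi_t$ are irreducible and distinct. The developing map of $Y_t$ extends over the geodesic of cone angle $2\pi t$ as a $t$-fold branched covering. It therefore gives a $\varrho_t$-equivariant Lipschitz map from the universal cover of the orbifold $Y_1$ to $\HH^3$. The pullback of the volume form has integral $\vol(Y_t)$ over $Y_1$. Any two equivariant maps are joined by a geodesic homotopy, so by Stokes' theorem this integral depends only on the conjugacy class of $\varrho_t$. It vanishes for a reducible representation, because the volume form of $\HH^3$ has a primitive invariant under the stabilizer of a point at infinity. Thus $\varrho_t$ is irreducible, and its character determines $\vol(Y_t)$. By Equation \eqref{schlafli}, the $\chi_t$ are distinct.

Next we show that $\chi_t$ is isolated in its level set of $I_\xi$. Since $\varrho_t$ is irreducible, a nearby point of the level set is the character of a representation $\varrho$ of $\pi_1M$ close to $\varrho_t$. The pullback of $\varrho$ to $\pi_1N$ is the holonomy of a nearby hyperbolic structure on the complement of the tubes \cite[Chapter 5]{Th}. It has the same traces as $\varrho_t$ on $\xi$ and on $\nu$. A trace determines a complex length up to a discrete ambiguity, so the complex lengths of $\xi$ and $\nu$ are unchanged. By Theorem \ref{HKthm}(ii), $\varrho$ has character $\chi_t$.

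Finally, $\varrho_t(\pi_1(\partial M))$ contains a loxodromic element. The two assertions now follow from Lemma \ref{count} and inequality \eqref{isolated}.
\end{proof}

\begin{theorem}\label{estimates}
Let $K$ be any hyperbolic knot and let $\xi=p\mer+q\lng$ be primitive. Suppose either that $d=\|\xi\|$, or that $|q|\geq121$ and $d=\la_\SLC(M_{p/q})$. Then $d\geq1$, and
$$\Lh(\xi)\leq24\,d\qquad\text{and}\qquad\sys(K)\geq\frac1{200\,d^2}.$$
\end{theorem}

\begin{proof}
We already know that $\|\xi\|\geq1$. Since $S^3$ is not hyperbolic, Theorem \ref{HKthm} gives $\Lh(\mer)<8$. If $|q|\geq121$, it follows from \eqref{area} that $\Lh(\xi)>8$, so Lemma \ref{family} applies with $T=1$. Thus $d\geq1$ in both cases. Note that if $[1,T]$ contains at most $d$ odd integers, then $T<2d+1\leq3d$.

If $T=\Lh(\xi)/8$ is at least $1$, then Theorem \ref{HKthm} provides a family of type (I). Lemma \ref{family} gives $T\leq3d$, and this proves the first inequality.

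For the second, let $\gamma$ be a shortest closed geodesic. We may assume that its length $\ell$ is at most $0.0996$, so that $\gamma$ is the core of a Margulis tube. Let $N$ be its exterior, and let $\Lh_N$ denote normalized length in $N$. We claim that $\Lh_N(\nu)\leq33d$. In proving this we may assume that $T=\Lh_N(\nu)/11$ is at least $1$.

Choose $j$ with $j\Lh_N(\xi)\geq11$. Since $2/11^2<(7.5832)^{-2}$, Theorem \ref{HKthm} provides a family of type (II) on $[1,T]$. If $|q|\geq121$, we can take $j=1$. Indeed, filling $N$ along $\mer$ and $\nu$ gives $S^3$, so $\Lh_N(\mer)<11$, and then $\Lh_N(\xi)\geq11$ by \eqref{area} applied in $N$. In both cases Lemma \ref{family} gives $T\leq3d$, which is the claim.

By Theorem \ref{FPSthm}, we now have $2\pi/\ell<(33d)^2+16.17\leq1106\,d^2$, and therefore $\ell\geq1/(200d^2)$.
\end{proof}

\begin{remark}
Drilling a shortest geodesic from a closed orientable hyperbolic 3-manifold $\Si$ and arguing in the same way gives
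$\la_\SLC(\Si)\geq(200\sys(\Si))^{-1/2}$.
This is a quantitative form of the inequality $\la_\SLC(\Si)>0$ of \cite[Proposition 3.2]{C}.
\end{remark}

\section{Block decompositions}\label{blocks}

In this section we bound $\vol(K)$ in terms of $a(K)$ and $\sys(K)$. The hypothesis is that $M$ can be cut along suitable surfaces into pieces of bounded size. The number of pieces is not restricted.

\subsection{Definition and examples}

\begin{definition}
An {\sl $n$-block decomposition} of $M$ consists of a triangulation of $M$ and a properly embedded orientable surface $S\subset M$, which is a subcomplex, such that
\begin{itemize}
\item[(i)] each component of $M$ cut along $S$ has at most $n$ tetrahedra, and
\item[(ii)] each component of $S$ either has genus at most one, or is $\pi_1$-injective and has nonempty boundary.
\end{itemize}
The components in (i) are called {\sl blocks}.
\end{definition}

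Recall that $K$ is a {\sl $(g,b)$-knot} if some Heegaard surface of $S^3$ of genus $g$ cuts it into two trivial $b$-strand tangles. The {\sl tree-width} of a knot diagram is that of its underlying four-valent graph.

\begin{proposition}\label{examples}
For every $n$ there is an $n'$ such that $M$ has an $n'$-block decomposition whenever one of the following holds:
\begin{itemize}
\item[(i)] $K$ is a $(g,b)$-knot with $g\leq1$ and $b\leq n$;
\item[(ii)] $K$ is fibered of genus at most $n$;
\item[(iii)] $K$ is arborescent, or has a diagram of tree-width at most $n$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $P$ be a compact orientable surface with a fixed triangulation $\mathcal T$. The group of isotopy classes of homeomorphisms of $P$ has a finite symmetric generating set, which we take to contain the identity. For each generator $\phi$, fix a triangulation of $P\times[0,1]$ that restricts to $\mathcal T$ at one end and to $\phi(\mathcal T)$ at the other. Any mapping cylinder of $P$ is then a stack of copies of these finitely many pieces.

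In case (ii), take $P$ to be the fiber, and let $S$ be the union of the fibers between consecutive pieces. In case (i), take $P$ to have genus $g$ and $2b$ boundary components. Then $M$ is a mapping cylinder of $P$ with the exterior of a standard trivial tangle attached at each end. It remains only to fix one triangulation of that exterior extending $\mathcal T$.

In case (iii), there are disjoint circles in the projection sphere, each meeting the diagram transversely in at most $4n+4$ points, which cut the sphere into disks with at most one crossing and pairs of pants with no crossings. For diagrams of tree-width at most $n$, this is proved in \cite[Sections 2 and 3]{MPSS}. An arborescent diagram is built from single crossings by repeatedly joining two tangles, and we take the boundaries of the tangles that occur.

There are finitely many possibilities, up to homeomorphism, for a region together with its part of the diagram. So the projection sphere has a triangulation, with boundedly many triangles in each region, whose 1-skeleton contains the circles and the diagram. Make the circles round, and extend them to disjoint round spheres orthogonal to the projection sphere. Triangulate each of these as the suspension of its circle. The projection sphere divides each complementary piece of $S^3$ into two balls, which we triangulate as cones. Rerouting each overcrossing through a cone point places $K$ in the 1-skeleton. Now subdivide barycentrically twice and remove the open simplicial neighborhood of $K$. The remains of the round spheres are planar, and they cut $M$ into blocks of bounded size.
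\end{proof}

\subsection{Winding numbers}
Let $z$ be a singular 2-cycle in $M^\circ$, and let $y$ be a point off its support. Since $H_2(M^\circ)=H_3(M^\circ)=0$, the cycle $z$ bounds a 3-chain, and the multiplicity of that chain at $y$ depends only on $z$. We call it the {\sl winding number} $w_y(z)$. It is additive in $z$, locally constant in $y$, and zero far out in the cusp. It is also zero if $z$ is supported in a disjoint union of balls missing $y$.

The next lemma says that a sphere or torus of small area cannot separate a large volume from the cusp.

\begin{lemma}\label{isop}
Let $f\colon Z\to M^\circ$ be a Lipschitz map of area at most $A$, where $Z$ is an oriented sphere or torus. Let $U$ and $U'$ be connected open sets of volume greater than $A/2$, with $U'$ containing a neighborhood of the end of $M^\circ$. Suppose that $f(Z)$ misses $U$, and that it also misses $U'$ if $Z$ is a torus. Then $w_y(f)=0$ for $y\in U$.
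\end{lemma}

\begin{proof}
The group $G=f_*(\pi_1Z)$ is abelian, so it fixes a point at infinity. The unit vector field on $\HH^3$ pointing away from this point has divergence $2$ and descends to $\HH^3/G$. The map $f$ lifts to $\HH^3/G$.

If $G$ is trivial or cyclic, then $H_2(\HH^3/G)=0$, and the lift bounds a compact chain. Otherwise $G$ is parabolic of rank two, and the lift bounds a locally finite chain supported in the union of a compact set and the end of finite volume. Let $u$ be the multiplicity function of the chain. The total variation of $u$, and hence that of $|u|$, is at most $A$. The flux through a cusp torus tends to zero as the torus moves out the end, so the divergence theorem gives $2\int|u|\leq A$.

The projection of the chain to $M^\circ$ has boundary $f$. Its multiplicity at $y$ is therefore $w_y(f)-e$ for some constant $e\in\ZZ$, and $e=0$ if the chain is compact. Thus
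$$\int_{M^\circ}|w_y(f)-e|\,dy\ \leq\ A/2 .$$
It follows that $w_y(f)=e$ on any connected open set of volume greater than $A/2$ which misses $f(Z)$. If $Z$ is a sphere, then $e=0$ because the chain is compact. If $Z$ is a torus, then applying this to $U'$ shows that $e=0$. In either case $w_y(f)=0$ on $U$.
\end{proof}

\subsection{The distance to the cusp}
Set
$$\ep=\min\{\sys(K)/2,\ 1/3\}.$$
A parabolic element moves any point outside the maximal cusp a distance at least $2\operatorname{arcsinh}(1/2)>2/3$. So the injectivity radius is at least $\ep$ outside the maximal cusp.

\begin{theorem}\label{depth}
For every $n$ there is a constant $C_n$ with the following property. If $M$ has an $n$-block decomposition, then every point of $M^\circ$ lies within distance $C_n\log(1/\ep)$ of the maximal cusp.
\end{theorem}

\begin{proof}
Identify $M$ with the complement of an embedded open horocusp in $M^\circ$. Let $F\colon M\to M^\circ$ be the straightening of the inclusion, which replaces each simplex by the geodesic simplex with the same vertices. The map $F$ is smooth on each simplex. Horoballs are convex, so the geodesic homotopy from the inclusion to $F$ keeps $\partial M$ in the closed horocusp. Therefore
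\begin{equation}\label{degree}
\sum_\sigma w_x(F(\partial\sigma))=1
\end{equation}
for any point $x$ which is outside the maximal cusp and off the image of the 2-skeleton. Here $\sigma$ runs over the oriented tetrahedra.

Suppose that some such $x$ is at distance $D>C_n\log(1/\ep)$ from the maximal cusp. We will show that the sum in \eqref{degree} is zero if $C_n$ is large enough. Points off the image of the 2-skeleton are dense, so this will prove the theorem. We take $C_n\geq100$, so that $D>100$.

\smallskip\noindent
\textbf{Step 1: Two large sets.}
Let $U$ be the open ball of radius $D/4$ about $x$, and let $U'$ be the open $(D/4)$-neighborhood of the maximal cusp. The radius $r$ of a Margulis tube satisfies $\ep\cosh r\leq\sinh(0.052)$, so $r\leq\log(1/\ep)$. Hence any ball of radius $2\log(1/\ep)$ centered outside the maximal cusp contains an embedded ball of radius $0.05$. Place such balls, with disjoint interiors, along a shortest path from $x$ to the cusp. Each of $U$ and $U'$ contains at least $C_n/16-2$ of them. So for $C_n$ large, both sets have volume greater than $A/2$, where
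$$A=4n\pi+1 .$$

\smallskip\noindent
\textbf{Step 2: A short level set in each block.}
Choose a smooth function $h$ on $M^\circ$ with $|h-\operatorname{dist}(x,\cdot)|\leq1$ and $|dh|\leq2$, and put $H=h\circ F$. Call $s\in[D/3,2D/3]$ a {\sl good level} for a block $B$ if
\begin{itemize}
\item[(a)] $s$ is a regular value of $H$ on every simplex, and
\item[(b)] the intersection of $H^{-1}(s)$ with the triangles of $B$ is mapped by $F$ to curves of total length at most $\ep/100$.
\end{itemize}
We claim that every block has a good level $s_B$.

A geodesic triangle is contained in an ideal one. So there is a universal constant $c_0$ such that every straight triangle has a point of $M^\circ$, which we call its center, with the following property: the part of the triangle at distance at least $\rho$ from the center has area at most $c_0e^{-\rho}$. Take $\rho=\log(1600\,n\,c_0/\ep)$. The block $B$ has at most $4n$ triangles, and for $C_n$ large we have $D/3\geq(4n+1)(2\rho+5)$. So $[D/3,2D/3]$ contains a unit interval $J$ at distance at least $\rho+2$ from the values of $h$ at their centers.

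The parts of these triangles on which $H\in J$ have total area at most $4nc_0e^{-\rho}=\ep/400$. By the coarea formula, the average over $s\in J$ of the length in (b) is at most $\ep/200$. The claim now follows from Sard's theorem.

\smallskip\noindent
\textbf{Step 3: Truncated winding numbers.}
Let $s$ be a good level for $B$. Let $c$ be a 2-chain formed from triangles of $B$, with $\partial c$ supported in $\partial M$, and let $c_s$ be the part of $c$ on which $H\leq s$. Since $H\geq D-1$ on $\partial M$, the cycle $F(\partial c_s)$ is supported on the curves in (b).

Cover these curves by closed balls which meet them and whose radii sum to at most $\ep/10$. Two intersecting balls lie in a ball whose radius is at most the sum of their radii, so we may take the balls to be disjoint. They are embedded, and they lie in the region where $|\operatorname{dist}(x,\cdot)-s|\leq2$. Fill in $F(\partial c_s)$ inside these balls. This completes $F(c_s)$ to a cycle, whose winding number about $x$ we denote by $w(c,s)$.

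Any two such systems of balls can be merged into a disjoint system whose radii sum to at most $\ep/5$, and a cycle supported in it has winding number zero about $x$. So $w(c,s)$ depends only on $c$ and $s$. For a fixed block and level, it is additive in $c$.

\smallskip\noindent
\textbf{Step 4: Independence of the level.}
Let $P$ be a component of $S$, and let $s<s'$ be good levels for blocks adjacent to $P$. We claim that
\begin{equation}\label{surface}
w(P,s)=w(P,s').
\end{equation}
Let $Q$ be a component of the subsurface of $P$ on which $s\leq H\leq s'$. It is disjoint from $\partial P$, and $F$ maps each of its boundary circles into one of the small balls. Coning off these circles inside the balls extends $F|_Q$ to a map $f_Q$ of a closed surface. We have
$$w(P,s')-w(P,s)=\sum_Q w_x(f_Q).$$

If $P$ has genus at most one, then so does $Q$. Suppose instead that $P$ is $\pi_1$-injective with nonempty boundary. Then each circle of $\partial Q$ bounds a disk in $P$. One of these disks contains $Q$, since otherwise $Q$ and the disks would form a closed surface in $P$. So $Q$ is planar. In all cases, the domain of $f_Q$ is a sphere or a torus.

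The surface $P$ has at most $4n$ triangles, each of area at most $\pi$, and the area of a geodesic cone is at most the length of its base. So $f_Q$ has area at most $A$. Its image lies in the region where
$$D/3-2\leq\operatorname{dist}(x,\cdot)\leq2D/3+2,$$
and therefore misses both $U$ and $U'$. Lemma \ref{isop} gives $w_x(f_Q)=0$, which proves \eqref{surface}.

Now let $\sigma$ be a tetrahedron of $B$, and apply the same construction to the components of the part of $\partial\sigma$ on which $H\geq s_B$. This produces spheres of area at most $A$ which miss $U$. By Lemma \ref{isop} again,
\begin{equation}\label{tetra}
w_x(F(\partial\sigma))=w(\partial\sigma,s_B).
\end{equation}

\smallskip\noindent
\textbf{Step 5: Cancellation.}
By Equation \eqref{tetra} and additivity,
$$\sum_\sigma w_x(F(\partial\sigma))=\sum_B\ \sum_{\sigma\subset B}w(\partial\sigma,s_B)=\sum_B w(\partial B,s_B).$$
The chain $\partial B$ is a sum of oriented components of $S$ and of triangles in $\partial M$, and the latter contribute nothing. Each component of $S$ occurs twice altogether, with opposite orientations. By Equation \eqref{surface}, its two contributions cancel. The sum is therefore zero, which contradicts Equation \eqref{degree}.
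\end{proof}

Expanding a horocusp by a distance $D$ multiplies its volume by $e^{2D}$, and the maximal cusp has volume $a(K)/2$. This gives the following.

\begin{corollary}\label{volume}
If $M$ has an $n$-block decomposition, then $\vol(K)\leq\frac12\,a(K)\,\ep^{-2C_n}$.
\end{corollary}

\section{Finiteness results}

In this section we combine the two estimates. Let $\cK_n$ be the set of hyperbolic knots in $S^3$ which satisfy at least one of the following conditions:
\begin{itemize}
\item[(i)] $K$ is a $(g,b)$-knot with $g\leq1$ and $b\leq n$;
\item[(ii)] $K$ is fibered of genus at most $n$;
\item[(iii)] $K$ is arborescent, or has a diagram of tree-width at most $n$;
\item[(iv)] $K$ is alternating.
\end{itemize}

\subsection{The knot invariant and the $\Ah$-polynomial}

\begin{theorem}\label{main}
For every $n$ there is a constant $C$ such that, for $K\in\cK_n$ and $d=\deg_m\Ah_K(m,l)$,
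$$\vol(K)\leq(2d)^{C}\qquad\text{and}\qquad\sys(K)\geq\frac1{200\,d^2}.$$
Consequently, only finitely many knots in $\cK_n$ have $\deg_m\Ah_K(m,l)$ below a given bound, and only finitely many have $\la'_\SLC(K)$ below a given bound.
\end{theorem}

\begin{proof}
Apply Theorem \ref{estimates} with $\xi=\lng$. This gives the bound on the systole, and hence $\ep\geq1/(400d^2)$. Together with \eqref{cusparea}, it also gives $a(K)\leq(144\,d)^2$. In cases (i)--(iii), the bound on the volume now follows from Proposition \ref{examples} and Corollary \ref{volume}.

In case (iv), let $\tau$ be the twist number of a prime, twist reduced alternating diagram of $K$. Lackenby and Purcell \cite[Theorem 1.1]{LP} proved that $a(K)\geq c\,(\tau-2)$ for a universal constant $c>0$, and $\vol(K)$ is at most a universal multiple of $\tau$ by \cite{La2}. So in this case $\vol(K)$ is at most a constant times $d^2$.

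By the theorem of J{\o}rgensen and Thurston \cite[Chapters 5 and 6]{Th}, only finitely many hyperbolic 3-manifolds have volume bounded above and systole bounded below. A knot is determined up to mirror image by its complement \cite{GL}. This proves finiteness for $\deg_m\Ah_K$, and finiteness for $\la'_\SLC$ follows from \eqref{lambdadeg}.
\end{proof}

The Alexander polynomial of a fibered knot determines its genus, so we obtain the following.

\begin{corollary}
Among hyperbolic knots, the $\Ah$-polynomial and the bridge number determine a knot up to finitely many possibilities. Among fibered hyperbolic knots, so do the $\Ah$-polynomial and the Alexander polynomial.
\end{corollary}

A nontrivial small knot is hyperbolic or a torus knot. The $(p,q)$ torus knot with $p,q>0$ has $\la'_\SLC=\frac14pq(p-1)(q-1)$, as does its mirror image (see the proof of \cite[Theorem 3.3]{BC12}). This yields a statement for the class of knots on which the invariant was first defined.

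\begin{corollary}
For any $n$ and $d$, only finitely many small knots in $S^3$ have bridge number at most $n$ and satisfy $\la'_\SLC(K)\leq d$.
\end{corollary}

\subsection{Dehn surgeries}

\begin{theorem}\label{closed}
For any $n$ and $d$, there are only finitely many pairs $(K,p/q)$ with $K\in\cK_n$, $|q|\geq121$, and $\la_\SLC(M_{p/q})\leq d$.
\end{theorem}

\begin{proof}
Theorem \ref{estimates} and inequality \eqref{cusparea} give $\sys(K)\geq1/(200d^2)$ and $a(K)\leq(144\,d)^2$. As in the proof of Theorem \ref{main}, this leaves finitely many knots $K$. For each of them, only finitely many slopes have normalized length at most $24d$.
\end{proof}

\subsection{Examples and questions}
The bound on the systole has the correct order. For even $k$, the twist knot $J(2,-k)$ has $\deg_m\Ah=4k$ by \cite[Corollary 3.2]{BC12}. Its complement is a Dehn filling of the Whitehead link complement, and the core of the filling has length comparable to $k^{-2}$ by \cite{NZ}.

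The hyperbolic knots of Kanenobu \cite{K} lie in $\cK_2$. By Theorem \ref{main}, the degree of $\Ah_K$ tends to infinity along any infinite family of them, including those on which the HOMFLY polynomial, Khovanov homology and knot Floer homology are constant.

Two natural questions are not settled by our methods. The first is whether $\deg_m\Ah_K$ is finite-to-one on the set of all hyperbolic knots. By Theorem \ref{estimates}, an infinite family of bounded degree would have bounded cusp area and no short geodesics. Its members would therefore contain points arbitrarily far from the cusp. Lemma \ref{isop} rests on the fundamental group of a sphere or torus being abelian, and we have no substitute for surfaces of higher genus. We do not know the answer even for knots of tunnel number one.

The second question is whether Theorem \ref{main} remains true with $A_K$ in place of $\Ah_K$. The characters coming from a short geodesic may lie on different curves of $X(M)$ that have the same image in $X(\partial M)$. The $\Ah$-polynomial and the $\SLC$ Casson invariant count such curves separately, whereas the $A$-polynomial does not.

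\begin{thebibliography}{99}

\bibitem{A} I. Agol, {\it Bounds on exceptional Dehn filling,} Geom. Topol. {\bf 4} (2000), 431--449.

\bibitem{BCW} D. Bachman, D. Cooper, and M. E. White, {\it Large embedded balls and Heegaard genus in negative curvature,} Algebr. Geom. Topol. {\bf 4} (2004), 31--47.

\bibitem{BS} J. A. Baldwin and S. Sivek, {\it Torus knots, the A-polynomial, and $SL(2,\CC)$,} arXiv:2405.19197.

\bibitem{BC12} H. U. Boden and C. L. Curtis, {\it The $SL(2,\CC)$ Casson invariant for Dehn surgeries on two-bridge knots,} Algebr. Geom. Topol. {\bf 12} (2012), 2095--2126.

\bibitem{BC16} H. U. Boden and C. L. Curtis, {\it The $SL(2,\CC)$ Casson invariant for knots and the $\Ah$-polynomial,} Canad. J. Math. {\bf 68} (2016), 3--23.

\bibitem{Bo} F. Bonahon, {\it Bouts des vari\'et\'es hyperboliques de dimension 3,} Ann. of Math. {\bf 124} (1986), 71--158.

\bibitem{BZ01} S. Boyer and X. Zhang, {\it A proof of the finite filling conjecture,} J. Diff. Geom. {\bf 59} (2001), 87--176.

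\bibitem{BZ05} S. Boyer and X. Zhang, {\it Every nontrivial knot in $S^3$ has nontrivial $A$-polynomial,} Proc. Amer. Math. Soc. {\bf 133} (2005), 2813--2815.

\bibitem{Br} K. Bromberg, {\it Projective structures with degenerate holonomy and the Bers density conjecture,} Ann. of Math. {\bf 166} (2007), 77--93.

\bibitem{CCGLS} D. Cooper, M. Culler, H. Gillet, D. D. Long, and P. B. Shalen, {\it Plane curves associated to character varieties of 3-manifolds,} Invent. Math. {\bf 118} (1994), 47--84.

\bibitem{CHK} D. Cooper, C. D. Hodgson, and S. P. Kerckhoff, Three-dimensional orbifolds and cone-manifolds, {\it MSJ Memoirs} {\bf 5}, Math. Soc. Japan, Tokyo, 2000.

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke, and P. B. Shalen, {\it Dehn surgery on knots,} Ann. of Math. {\bf 125} (1987), 237--300.

\bibitem{CS} M. Culler and P. B. Shalen, {\it Varieties of group representations and splittings of 3-manifolds,} Ann. of Math. {\bf 117} (1983), 109--146.

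\bibitem{C} C. L. Curtis, {\it An intersection theory count of the $\SLC$-representations of the fundamental group of a 3-manifold,} Topology {\bf 40} (2001), 773--787.

\bibitem{C1} C. L. Curtis, {\it Erratum,} Topology {\bf 42} (2003), 929.

\bibitem{MPSS} A. de Mesmay, J. Purcell, S. Schleimer, and E. Sedgwick, {\it On the tree-width of knot diagrams,} J. Comput. Geom. {\bf 10} (2019), 164--180.

\bibitem{DG} N. M. Dunfield and S. Garoufalidis, {\it Non-triviality of the $A$-polynomial for knots in $S^3$,} Algebr. Geom. Topol. {\bf 4} (2004), 1145--1153.

\bibitem{FPS} D. Futer, J. S. Purcell, and S. Schleimer, {\it Effective bilipschitz bounds on drilling and filling,} Geom. Topol. {\bf 26} (2022), 1077--1188.

\bibitem{FS} D. Futer and S. Schleimer, {\it Cusp geometry of fibered 3-manifolds,} Amer. J. Math. {\bf 136} (2014), 309--356.

\bibitem{GL} C. McA. Gordon and J. Luecke, {\it Knots are determined by their complements,} J. Amer. Math. Soc. {\bf 2} (1989), 371--415.

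\bibitem{GW} J. E. Greene and L. Watson, {\it Turaev torsion, definite 4-manifolds, and quasi-alternating knots,} Bull. Lond. Math. Soc. {\bf 45} (2013), 962--972.

\bibitem{HK} C. D. Hodgson and S. P. Kerckhoff, {\it The shape of hyperbolic Dehn surgery space,} Geom. Topol. {\bf 12} (2008), 1033--1090.

\bibitem{J} B. Jeon, {\it Hyperbolic 3-manifolds of bounded volume and trace field degree II,} 2014 preprint.

\bibitem{K} T. Kanenobu, {\it Infinitely many knots with the same polynomial invariant,} Proc. Amer. Math. Soc. {\bf 97} (1986), 158--162.

\bibitem{La} M. Lackenby, {\it Word hyperbolic Dehn surgery,} Invent. Math. {\bf 140} (2000), 243--282.

\bibitem{La2} M. Lackenby, {\it The volume of hyperbolic alternating link complements,} with an appendix by I. Agol and D. Thurston, Proc. Lond. Math. Soc. {\bf 88} (2004), 204--224.

\bibitem{LP} M. Lackenby and J. S. Purcell, {\it Cusp volumes of alternating knots,} Geom. Topol. {\bf 20} (2016), 2053--2078.

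\bibitem{Me} R. Meyerhoff, {\it A lower bound for the volume of hyperbolic 3-manifolds,} Canad. J. Math. {\bf 39} (1987), 1038--1056.

\bibitem{NZ} W. D. Neumann and D. Zagier, {\it Volumes of hyperbolic three-manifolds,} Topology {\bf 24} (1985), 307--332.

\bibitem{NiZ} Y. Ni and X. Zhang, {\it Detection of knots and a cabling formula for $A$-polynomials,} Algebr. Geom. Topol. {\bf 17} (2017), 65--109.

\bibitem{O} T. Ohtsuki, {\it Ideal points and incompressible surfaces in two-bridge knot complements,} J. Math. Soc. Japan {\bf 46} (1994), 51--87.

\bibitem{Th} W. P. Thurston, The geometry and topology of three-manifolds, lecture notes, Princeton University, 1979.

\end{thebibliography}
\end{document}
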